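\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pG}{\varphi_{\mathrm G}}
\newcommand{\pP}{\varphi_{\mathrm P}}
\newcommand{\IG}{I_{\mathrm G}}
\newcommand{\IP}{I_{\mathrm P}}

\title{Upper tails for systems of equations in random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ count the solutions with distinct entries of a linear system $M\cdot\bx=\mathbf 0$ in a random subset of $\{1,\dots,n\}$ of density $p=o(1)$. We determine $\log\PP(X\ge\EE X+t)$ to first order for every system that implies no equation in two variables. The deviation $t$ may be anywhere between the standard deviation of $X$ and its maximum, as long as it is of a different order from both. The answer is the cost of the cheapest way to split $t$ between a planted set and a Gaussian fluctuation. This holds once $p$ exceeds the threshold for the appearance of solutions by a power of $\log n$.

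For strictly balanced systems we also cover the remaining densities, where a Poisson cost takes the place of the Gaussian one, and we show that some assumption of this kind is needed. The results apply to Schur triples, Sidon quadruples, the $B_h[g]$ equations and Hilbert cubes. To our knowledge, estimates of this scope were available only for arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number of copies of an arithmetic pattern in a random set of integers is a basic statistic of probabilistic combinatorics. Its typical behaviour is understood for general linear systems. Ru\'e, Spiegel and Zumalac\'arregui~\cite{RSZ} found the density at which solutions first appear and described when their number is Poisson at that density. Ru\'e and W\"otzel~\cite{RW} studied asymptotic normality at larger densities.

Much less is known about the probability of seeing too many solutions. This \emph{upper tail} is delicate because two unrelated effects compete: the random set may be slightly richer than usual everywhere, or it may contain a small and highly structured subset. For arithmetic progressions the outcome was determined by Harel, Mousset and Samotij~\cite{HMS22,HMS24}. Here we determine it for general systems.

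Throughout, $\mA$ is the random subset of $[n]=\{1,\dots,n\}$ that contains each element independently with probability $p=p(n)$, and $L=\log(1/p)$. Let $M$ be a fixed $r\times m$ integer matrix of rank $r\ge1$, and put $D=m-r$. We assume that
\begin{enumerate}
\item the system $M\cdot\bx=\mathbf 0$ has a solution with positive entries,
\item every non-zero vector in the row space of $M$ has at least three non-zero entries,
\item no column of $M$ is zero.
\end{enumerate}
We call such a matrix \emph{abundant}, borrowing the name given to condition (2) in~\cite{KRSS}. Abundant matrices are admissible in the sense of~\cite{RSZ}.

A solution is \emph{proper} if its entries are distinct. Let $\Gamma$ be the group of coordinate permutations that preserve $\ker M$. As in~\cite{RSZ}, solutions in the same $\Gamma$-orbit are identified. Let $X$ be the number of proper solutions with all entries in $\mA$, and let $\mu$ and $\sigma^2$ be its mean and variance.

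\begin{definition}\label{def:c}
For $Q\subseteq[m]$ let $d(Q)$ be the dimension of the projection of $\ker M$ onto the coordinates in $Q$. Put
\[
\mu_Q=n^{d(Q)}p^{|Q|},\qquad c(M)=\max_{\emptyset\ne Q\subseteq[m]}\frac{|Q|}{d(Q)}.
\]
We call $M$ strictly balanced if $[m]$ is the only set attaining this maximum.
\end{definition}

The threshold for the appearance of solutions is $n^{-1/c(M)}$~\cite{RSZ}. Our notion of strict balance is weaker than the one in~\cite{RSZ}, since we count only proper solutions. We assume from now on that
\[
n^{-1/c(M)}\le p\ll1 .
\]

The event $S\subseteq\mA$ has probability $e^{-|S|L}$, and it raises the mean of $X$ by the \emph{excess}
\[
\exc(S)=\EE(X\mid S\subseteq\mA)-\mu .
\]
Whatever is still missing from a deviation $t$ has to come from ordinary fluctuations. This suggests the following deterministic quantity.

\begin{definition}\label{def:rate}
Let $\pG(x)=x^2/(2\sigma^2)$ and $\pP(x)=(\mu+x)\log(1+x/\mu)-x$. For $\varphi\in\{\pG,\pP\}$ put
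\[
I_\varphi(t)=\min_{S\subseteq[n]}\Big\{|S|\log(1/p)+\varphi\big((t-\exc(S))_+\big)\Big\},
\]
and abbreviate $\IG=I_{\pG}$ and $\IP=I_{\pP}$.
\end{definition}

Our main result says that there is no cheaper way to produce the deviation.

\begin{theorem}\label{thm:main}
For every abundant $M$ there is a constant $C$ with the following property. If $\sigma\ll t\ll n^D$ and $t\mu/\sigma^2\ge(\log n)^C$, then
\[
-\log\PP(X\ge\mu+t)=(1+o(1))\,\IG(t).
\]
The last hypothesis follows from the others whenever $p\ge n^{-1/c(M)}(\log n)^{2C}$.
\end{theorem}

No balance condition is required, and the formula remains valid where the two effects have comparable cost. Close to the threshold we prove the following.

\begin{theorem}\label{thm:poisson}
Let $M$ be abundant and strictly balanced, and let $B$ be a constant. If $\sigma\ll t\le(\log n)^B$, then
\[
-\log\PP(X\ge\mu+t)=(1+o(1))\,\IP(t).
\]
\end{theorem}

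For a strictly balanced system, the two theorems together cover all $n^{-1/c(M)}\le p\ll1$ and all $\sigma\ll t\ll n^D$ (see Section~\ref{sec:poisson}). Without strict balance, both formulas can fail near the threshold (Proposition~\ref{prop:counter}).

The order of magnitude of the rate can be read off from the matrix. Put
\begin{equation}\label{eq:psi}
\psi(t)=\min_{\emptyset\ne Q\subseteq[m]}\big(t\mu_Q/\mu_{[m]}\big)^{1/d(Q)} .
\end{equation}
A minimizing $Q$ tells us which subsystem is the cheapest to plant. In general it depends on $t$.

\begin{corollary}\label{cor:order}
In the setting of either theorem, and with the corresponding $\varphi$,
\[
-\log\PP(X\ge\mu+t)\asymp\min\{\varphi(t),\ \psi(t)\log(1/p)\}.
\]
In particular, fix $\delta>0$. If $p\ge n^{-1/c(M)}(\log n)^{2C}$, then
\[
-\log\PP(X\ge(1+\delta)\mu)\asymp np^{c(M)}\log(1/p).
\]
If $M$ is strictly balanced, this quantity is of order $\min\{\mu,np^{c(M)}\log(1/p)\}$ for all $p\gg n^{-1/c(M)}$.
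\end{corollary}

The parameter that locates the threshold therefore also governs the upper tail. All the families considered in~\cite{RSZ} are abundant, and Table~\ref{tab} lists them. Leading constants for Schur triples and Sidon quadruples are computed in Section~\ref{sec:examples}.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc|c}
 & $m$ & $D$ & $np^{c(M)}$\\ \hline
$k$-AP & $k$ & $2$ & $np^{k/2}$\\
$k$-sum-free & $3$ & $2$ & $np^{3/2}$\\
$k$-barycentric & $k+1$ & $k$ & $np^{(k+1)/k}$\\
Sidon & $4$ & $3$ & $np^{4/3}$\\
$B_h[g]$ & $h(g+1)$ & $h(g+1)-g$ & $np^{h(g+1)/(h(g+1)-g)}$\\
$k$-cube & $2^k$ & $k+1$ & $np^{2^k/(k+1)}$
\end{tabular}
\bigskip
\caption{Order of the size of a planted set that doubles the expected number of solutions.}\label{tab}
\end{center}
\end{table}

\subsection*{Outline.}
\emph{Section~\ref{sec:art}} reviews earlier work and \emph{Section~\ref{sec:tools}} collects the probabilistic tools. \emph{Section~\ref{sec:count}} contains the basic counting estimates, which we apply to the function $I_\varphi$ in \emph{Section~\ref{sec:plant}}. In \emph{Section~\ref{sec:cores}} we bound the effect of a planted set on the fluctuations of $X$, and we count the planted sets that matter. Theorem~\ref{thm:main} is proved in \emph{Section~\ref{sec:mainproof}} and Theorem~\ref{thm:poisson} in \emph{Section~\ref{sec:poisson}}. \emph{Section~\ref{sec:examples}} evaluates the rate in examples, and \emph{Section~\ref{sec:related}} describes what is left open.

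\section{State of the art}\label{sec:art}

\subsubsection*{Arithmetic progressions}
For fixed $\delta>0$, Warnke~\cite{W17} found the order of magnitude of $\log\PP(X\ge(1+\delta)\mu)$. First-order asymptotics for fairly dense random sets follow from the nonlinear large deviation theory of Chatterjee and Dembo~\cite{CD} and the work of Bhattacharya, Ganguly, Shao and Zhao~\cite{BGSZ}. They were extended to essentially all densities in~\cite{HMS22}. The result closest to ours is~\cite{HMS24}. It treats deviations $t\gg\sigma$ and identifies a Gaussian, a Poisson and a localized regime, leaving out some boundary cases. Our theorems include the transitions between these regimes.

\subsubsection*{Other systems}
When all $r\times r$ minors of $M$ are non-zero, Janson and Ruci\'nski~\cite{JR} determined the exponent for fixed $\delta$ up to a factor $\log(1/p)$. Warnke~\cite{W17,W20} removed this factor for a class of examples that includes Schur triples and additive quadruples. Gaussian estimates in part of the range of $t$, for hypergraphs satisfying suitable degree conditions, were proved in~\cite{FGSS,GKS}. A new feature of general systems, already present for Hilbert cubes, is that they have proper subsystems, any of which could be planted. The lower tail behaves quite differently; see~\cite{KS,JPPS,KP}.

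\subsubsection*{Methods}
The use of high moments goes back to Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. Cores, and the principle that there are few of them, come from~\cite{HMS22}. Martingales with truncated increments and tilting are used for progressions in~\cite{HMS24}, and the BK inequality is used for upper tails in~\cite{W17,W20}.

Two further ideas drive our proof. First, we select a subset of $\mA$ that maximizes the excess minus a linear penalty, and we run the martingale \emph{conditionally} on that subset. Maximality makes the subset a core and also controls the large increments of the martingale. Second, an inequality for the rank function $d$ (Lemma~\ref{lem:scale}) shows that a planted set of the relevant size has a negligible effect on the variance, whichever subsystem it is built from.

\section{Tools}\label{sec:tools}

Write $\xi_v$ for the indicator of $v\in\mA$. We write $\PP_T$ and $\EE_T$ for probability and expectation conditional on $T\subseteq\mA$. A \emph{positive polynomial} is a polynomial in the $\xi_v$ with non-negative coefficients.

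\subsection{High moments}
The next lemma is essentially from~\cite{JOR,HMS22}.

\begin{lemma}\label{lem:moments}
Let $Z$ be a positive polynomial of degree at most $h$, let $k\ge1$ be an integer and let $a,b>0$. Let $\mathcal G$ be the event that $\EE_TZ\le a$ for every $T\subseteq\mA$ with $|T|\le hk$. Then $\PP(\mathcal G\text{ and }Z\ge b)\le(a/b)^k$.
\end{lemma}

\begin{proof}
Write $Z=\sum_Fc_F\prod_{v\in F}\xi_v$ and expand $Z^k$ as a sum over sequences $F_1,\dots,F_k$. On $\mathcal G$, every non-zero term satisfies $\EE_{F_1\cup\dots\cup F_j}Z\le a$ for all $0\le j<k$. Keep only the sequences with this property and take expectations. Summing over $F_k$, then over $F_{k-1}$, and so on, gives a factor of at most $a$ each time. Now apply Markov's inequality.
\end{proof}

\subsection{Martingales and change of measure}
Let $N$ be the final value of a martingale that starts at $0$ and has increments bounded by $\theta$ in absolute value. Let $\langle N\rangle$ be the sum of the conditional variances of the increments. Freedman's inequality~\cite{Fr} states that, for $x,w>0$,
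\begin{equation}\label{eq:freedman}
\PP(N\ge x\text{ and }\langle N\rangle\le w)\le\exp\Big(-\frac{x^2}{2(w+\theta x)}\Big).
\end{equation}
If $\PP'$ has relative entropy $H$ with respect to $\PP$, then the data processing inequality gives, for every event $\mathcal E$,
\begin{equation}\label{eq:entropy}
-\log\PP(\mathcal E)\le\frac{H+\log2}{\PP'(\mathcal E)} .
\end{equation}

\subsection{Correlation inequalities}
By Harris's inequality, decreasing events are positively correlated. By the BK inequality~\cite{BK}, the probability that two increasing events are witnessed by disjoint subsets of $\mA$ is at most the product of their probabilities. Finally, by~\cite[Lemma~2.46]{JLR}, for $x\ge0$ we have
\begin{equation}\label{eq:disjoint}
\PP(\mA\text{ contains at least }\mu+x\text{ pairwise disjoint proper solutions})\le e^{-\pP(x)} .
\end{equation}

\section{Counting solutions}\label{sec:count}

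Let $\mV=\ker M$ and let $\mV_Q$ be its projection onto the coordinates in $Q$. The function $d$ is the rank function of the coordinate forms on $\mV$. In particular, $|Q|-d(Q)$ is non-decreasing in $Q$. Conditions (2) and (3) say that
\begin{equation}\label{eq:abundant}
d(Q)=|Q|\quad\text{if }|Q|\le2,\qquad d([m]\setminus\{i\})=D\quad\text{for all }i .
\end{equation}
Thus $D\ge2$. We abbreviate
\[
c=c(M),\qquad s=np^c\ge1,\qquad\mu_*=\mu_{[m]},\qquad\Lambda=\min_{Q\ne\emptyset}\mu_Q .
\]
Note that
\begin{equation}\label{eq:muQ}
\mu_Q=s^{d(Q)}p^{-(c\,d(Q)-|Q|)}\ge s^{d(Q)} .
\end{equation}

Choose one vector from each $\Gamma$-orbit of proper solutions in $[n]^m$. We call these vectors \emph{edges} and denote their set by $\mH$. In expressions such as $e\cap S$, an edge stands for the set of its entries. Let $X(S)$ be the number of edges contained in $S$. Then
\[
X=X(\mA),\qquad\exc(S)=\sum_{e\in\mH}\big(p^{|e\setminus S|}-p^m\big).
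\]
The excess is monotone, and it is superadditive on disjoint sets. Implied constants depend only on $M$ and on any parameters that have been fixed, and $n$ is always large.

\begin{lemma}\label{lem:count}
Let $Q\subseteq R\subseteq[m]$, and let $U\subseteq[n]$ have at most $u$ elements, where $u\ge1$. Prescribe the entries $x_i$ for $i\in Q$. The number of solutions $\bx\in[n]^m$ with these entries and with $x_i\in U$ for all $i\in R\setminus Q$ is at most $u^{d(R)-d(Q)}n^{D-d(R)}$. If each has weight $p^{m-|R|}$, their total weight is at most
\[
u^{d(R)-d(Q)}\mu_*/\mu_R .
\]
\end{lemma}

\begin{proof}
Extend a basis of the coordinate forms in $Q$ to a basis of those in $R$, and then to a basis of all of them. A solution is determined by its entries on the last basis.
\end{proof}

\begin{lemma}\label{lem:variance}
We have $\mu\asymp\mu_*$ and $\sigma^2\asymp\mu^2/\Lambda$.
\end{lemma}

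\begin{proof}
By~\cite[Section~4]{RSZ} we have $|\mH|\asymp n^D$, which is the first claim. The indicators of two disjoint edges are independent. For intersecting edges $e,f$ their covariance is of order $p^{|e\cup f|}$. Given $e$, there are $O(n^{D-d(Q)})$ edges $f$ whose entries in $e$ occupy exactly the positions in $Q$. This gives the upper bound on $\sigma^2$. By the Cauchy--Schwarz inequality, at least $|\mH|^2/n^{d(Q)}$ pairs of edges agree on all positions in $Q$. This gives the lower bound.
\end{proof}

If $t\gg\sigma$, then $t\mu/\sigma^2\gg\sqrt\Lambda\ge\sqrt s$. This proves the last sentence of Theorem~\ref{thm:main}.

\section{Planted sets}\label{sec:plant}

In this section we assume that $t\ll n^D$ and that $\psi=\psi(t)$ tends to infinity. Both theorems satisfy these assumptions, as we will see. Taking $Q=[m]$ in~\eqref{eq:psi} gives $\psi\le t^{1/D}\ll n$.

\begin{lemma}\label{lem:plant}
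\begin{enumerate}
\item[(i)] If $\exc(S)\ge t/2$, then $|S|=\Omega(\psi)$.
\item[(ii)] There is a constant $C_0=C_0(M)$ such that, for every fixed $0<\eps\le1$ and every $S$ with $|S|=O(\psi)$, some $T$ with $|T|\le C_0\eps^{1/D}\psi$ satisfies $\exc(S\cup T)\ge\exc(S)+\eps t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Classify edges by the set $R$ of positions of their entries in $S$. Lemma~\ref{lem:count} gives
\[
\exc(S)\le\sum_{R\ne\emptyset}|S|^{d(R)}\mu_*/\mu_R\le t\sum_{R\ne\emptyset}(|S|/\psi)^{d(R)},
\]
and (i) follows.

For (ii), let $\ell=\lfloor C_0\eps^{1/D}\psi\rfloor$ and let $R$ attain the minimum in~\eqref{eq:psi}. The space $\mV$ contains a point of $(0,1)^m$ with distinct entries. Hence, for some $\alpha=\alpha(M)>0$, there are at least $\alpha\ell^D$ integer solutions $\bx$ whose entries lie in $[\alpha\ell,(1-\alpha)\ell]$ and differ pairwise by at least $\alpha\ell$.

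The number of primes $q\in[n/(2\ell),n/\ell]$ tends to infinity, and any two of the corresponding sets $q\cdot[\ell]=\{q,2q,\dots,\ell q\}$ share $o(\ell)$ elements. Since $|S|=O(\ell)$, one of these sets meets $S$ in at most $\alpha\ell/(2m)$ elements. Put $T=q\cdot[\ell]\setminus S$ for this $q$. At least $\alpha\ell^D/2$ of the solutions $q\bx$ have all their entries in $T$, so their projections onto $R$ take at least $\alpha\ell^{d(R)}/2$ values.

To each such $q\bx$ we may add any of the $\Omega(n^{D-d(R)})$ integer solutions that vanish on $R$ and have entries bounded by $\alpha n/5$ in absolute value. The result is a proper solution in $[n]^m$ whose entries on $R$ lie in $T$. Therefore, for some $\alpha'=\alpha'(M)>0$,
\[
\exc(T)\ge\alpha'\ell^{d(R)}\mu_*/\mu_R=\alpha't(\ell/\psi)^{d(R)} .
\]
This is at least $\eps t$ if $C_0$ is large enough. The claim follows by superadditivity.
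\end{proof}

\begin{corollary}\label{cor:stable}
Let $\varphi\in\{\pG,\pP\}$. Then $I_\varphi(t)\asymp\min\{\varphi(t),\psi L\}$. Moreover, there is a constant $C_1=C_1(M)$ such that, for every fixed $0<\eps\le1/2$,
\[
I_\varphi((1+\eps)t)-I_\varphi((1-\eps)t)\le C_1\eps^{1/D}I_\varphi(t).
\]
\end{corollary}

\begin{proof}
The derivative $\varphi'$ is increasing and concave, and it vanishes at $0$. Thus $x\varphi'(x)\le2\varphi(x)$ and $\varphi(2x)\le4\varphi(x)$. For the upper bound on $I_\varphi(t)$, take the empty set or apply Lemma~\ref{lem:plant}(ii) with $S=\emptyset$ and $\eps=1$. For the lower bound, note that every $S$ satisfies $|S|=\Omega(\psi)$ or $t-\exc(S)\ge t/2$.

Now let $S$ be optimal for $(1-\eps)t$, so that $|S|=O(\psi)$. Using the same set for $(1+\eps)t$ raises the cost by at most $2\eps t\varphi'(2t)\le8\eps\varphi(t)$. Enlarging it by Lemma~\ref{lem:plant}(ii) instead raises the cost by at most $C_0(2\eps)^{1/D}\psi L$. Take the cheaper option.
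\end{proof}

\begin{proof}[Deduction of Corollary~\ref{cor:order} from the theorems]
The first claim is Corollary~\ref{cor:stable}. For $t=\delta\mu$ we have $\psi\asymp s$, $\pG(t)\asymp\Lambda$ and $\pP(t)\asymp\mu$. By~\eqref{eq:abundant} and~\eqref{eq:muQ}, $\Lambda\ge\min\{np,s^2\}$, and $np\gg sL$ because $c>1$. So $\Lambda\ge sL$ whenever $s\ge L$. If $s<L$ and $M$ is strictly balanced, then $\Lambda=\mu_*$ by~\eqref{eq:muQ}. The remaining claims follow.
\end{proof}

\section{Degrees and cores}\label{sec:cores}

In this section and the next we work under the hypotheses of Theorem~\ref{thm:main}. The constant $C$ is chosen last, large in terms of $M$. Put
\[
K=\IG(t),\qquad\delta=\frac t{\mu_*},\qquad\eta=\frac1{3D},\qquad y=\min\{\psi(t),\ \delta np^{1+\eta}\}.
\]
By Lemma~\ref{lem:variance}, $\delta\Lambda\asymp t\mu/\sigma^2\ge(\log n)^C$. Hence $\psi(t)\ge(\delta\Lambda)^{1/D}$ tends to infinity, and so does $K$. Taking $S=\emptyset$ in the definition of $K$ gives
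\begin{equation}\label{eq:sigmaK}
\sigma^2\le t^2/(2K).
\end{equation}

\begin{lemma}\label{lem:scale}
\begin{enumerate}
\item[(i)] For every non-empty $R\subseteq[m]$ we have $y^{d(R)}\le\delta\mu_R$.
\item[(ii)] If $i\in R$ and $d(R\setminus\{i\})<d(R)$, then $y^{d(R)}\le p^\eta\delta\mu_R$.
\item[(iii)] $K=O(yL)$.
\item[(iv)] $y\ge(\log n)^{C/(2D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates $y\le\psi(t)$.

For $R=\{i\}$, part (ii) is the inequality $y\le\delta np^{1+\eta}$. Let $|R|\ge2$. If $y\le np^{1+\eta}$, apply (i) to $R\setminus\{i\}$ and use $\mu_R=np\,\mu_{R\setminus\{i\}}$. If $y>np^{1+\eta}$, apply (i) to $[m]$ to get
\[
y^{d(R)}\le\frac{\delta\mu_*}{(np^{1+\eta})^{D-d(R)}}=\delta\mu_R\,p^{(m-D)-(|R|-d(R))-\eta(D-d(R))} .
\]
By~\eqref{eq:abundant},
\[
|R|-d(R)=|R\setminus\{i\}|-d(R\setminus\{i\})\le(m-1)-D .
\]
So the exponent of $p$ is at least $1-\eta D\ge\eta$.

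If $y=\psi(t)$, then (iii) follows from Corollary~\ref{cor:stable}. Otherwise
\[
\delta np^{1+\eta}<\psi(t)\le\delta^{1/D}np^{m/D}\le\delta^{1/D}np^{1+3\eta},
\]
which forces $\delta\le p^\eta$. Then $K\le\pG(t)=O(\delta^2\Lambda)=O(\delta^2np)=O(y)$.

For (iv), we have already bounded $\psi(t)$ from below. Since $t\ge\sigma$ and $\Lambda\le np$, we have $\delta=\Omega((np)^{-1/2})$, and so $\delta np^{1+\eta}=\Omega((np^{1+2\eta})^{1/2})$. This is at least a positive power of $n$, because $p\ge n^{-1/c}$ and $c\ge1+3\eta$.
\end{proof}

We write $f\preceq g$ if $f\le L^ag$ for some $a$ that depends only on $M$, and not on $C$. Put
\[
u=2yL^3,\qquad\kappa=p^\eta+1/y .
\]
Since $L\le\log n$, Lemma~\ref{lem:scale}(iv) lets us choose $C$ so that $\kappa L^a\to0$ for each of the finitely many exponents $a$ that occur below. By Lemma~\ref{lem:scale}(iii), $1/y\preceq1/K$.

\subsection{Degrees}
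For $U,T\subseteq[n]$ define
\[
\deg_U(T)=\sum_{e\supseteq T}p^{|e\setminus(U\cup T)|},
\]
and write $\deg_U(v)$ for $\deg_U(\{v\})$. Call a pair $(R,i)$ with $i\in R\subseteq[m]$ \emph{tied} if $d(R\setminus\{i\})=d(R)$. An edge $e\ni v$ determines a pair $(R,i)$, where $i$ is the position of $v$ and $R$ is the set of positions of the entries in $U\cup\{v\}$. Let $b_U(v)$ be the contribution to $\deg_U(v)$ of the edges for which this pair is tied.

\begin{lemma}\label{lem:degrees}
If $|U|\le2u$ and $v\ne w$, then
\begin{enumerate}
\item[(i)] $\deg_U(v)\preceq t/y$ and $\deg_U(\{v,w\})\preceq t/y^2$;
\item[(ii)] $\deg_U(v)-b_U(v)\preceq p^\eta t/y$;
\item[(iii)] $\sum_{v\in[n]}b_U(v)\preceq t$ and $\sum_{e:\,e\cap U\ne\emptyset}p^{|e\setminus U|}\preceq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ have one or two elements. Fix the set $Q$ of their positions and the set $R$ of positions of the entries in $U\cup T$. By~\eqref{eq:abundant}, $d(Q)=|T|$. By Lemma~\ref{lem:count}, the corresponding edges contribute at most
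\[
(2u)^{d(R)-|T|}\mu_*/\mu_R\preceq\frac t{y^{|T|}}\cdot\frac{y^{d(R)}}{\delta\mu_R}
\]
to $\deg_U(T)$. Now (i) and (ii) follow from parts (i) and (ii) of Lemma~\ref{lem:scale}.

For a tied pair $(R,i)$, at most $(2u)^{d(R)}n^{D-d(R)}$ solutions have their entries on $R\setminus\{i\}$ in $U$. Their contribution to $\sum_vb_U(v)$ is thus at most $(2u)^{d(R)}\mu_*/\mu_R\preceq t$. The second sum in (iii) is bounded in the same way, using Lemma~\ref{lem:count} with $Q=\emptyset$.
\end{proof}

\subsection{Increments}
For $U\subseteq[n]$ and $v\in[n]$ define the positive polynomials
\[
\Delta_v^U=\sum_{e\ni v}\ \prod_{\substack{w\in e\setminus U\\ w<v}}\xi_w\prod_{\substack{w\in e\setminus U\\ w>v}}p,
\qquad
W_U=p(1-p)\sum_{v\in[n]}(\Delta_v^U)^2 .
\]
Then $\EE\Delta_v^U=\deg_U(v)$, and $\Delta_v^U$ involves only variables $\xi_w$ with $w<v$ and $w\notin U$. Setting $\xi_w=1$ for all $w\in T$ turns $\Delta_v^U$ into a polynomial that is at most $\Delta_v^{U\cup T}$. Exposing the elements outside $S$ in increasing order gives, on the event $S\subseteq\mA$, the martingale decomposition
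\begin{equation}\label{eq:doob}
X=\mu+\exc(S)+\sum_{v\notin S}(\xi_v-p)\Delta_v^S .
\end{equation}
In particular, $\EE W_\emptyset=\sigma^2$.

\begin{lemma}\label{lem:increments}
There is a constant $a_0=a_0(M)$ such that, uniformly for $|U|\le u$,
\begin{enumerate}
\item[(i)] $\EE(\Delta_v^U)^2\preceq(t/y)^2$ and $\EE(\Delta_v^U)^3\le L^{a_0}(t/y)^2\deg_U(v)$;
\item[(ii)] $\EE W_U=\sigma^2+o(t^2/K)$;
\item[(iii)] $p\sum_v\EE(\Delta_v^U)^3=o(t^3/K^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|F|\le2m$ and $v\notin F$, then
\[
\EE_F\Delta_v^U\le\deg_{U\cup F}(v)\le\deg_U(v)+\sum_{w\in F}\deg_{U\cup F}(\{v,w\}).
\]
Let $\omega_v$ be the maximum of the right-hand side over such $F$. By Lemma~\ref{lem:degrees},
\begin{equation}\label{eq:omega}
\omega_v\preceq t/y,\qquad\omega_v\preceq b_U(v)+\kappa t/y .
\end{equation}
Considering one monomial at a time, we see that every positive polynomial $Z$ of degree at most $2m$ that does not involve $\xi_v$ satisfies
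\begin{equation}\label{eq:onemore}
\EE(Z\Delta_v^U)\le\omega_v\,\EE Z .
\end{equation}
Taking $Z=\Delta_v^U$ and then $Z=(\Delta_v^U)^2$ proves (i).

Let $Z_v$ be the part of $\Delta_v^U$ that comes from edges meeting $U\setminus\{v\}$. Then $0\le\Delta_v^U-\Delta_v^\emptyset\le Z_v$. By Lemma~\ref{lem:degrees}, $\EE Z_v\preceq t/y$ and
\[
p\sum_v\EE Z_v\le m\sum_{e:\,e\cap U\ne\emptyset}p^{|e\setminus U|}\preceq t .
\]
Using~\eqref{eq:onemore} and then~\eqref{eq:omega}, we obtain
\[
0\le\EE W_U-\sigma^2\le2p\sum_v\omega_v\EE Z_v\preceq\frac{pt}y\sum_vb_U(v)+\frac{\kappa t}y\cdot t\preceq\frac{\kappa t^2}K .
\]
This proves (ii). Similarly, by (i), (ii) and~\eqref{eq:sigmaK},
\[
p\sum_v\EE(\Delta_v^U)^3\le p\sum_v\omega_v\EE(\Delta_v^U)^2\preceq\frac{pt^2}{y^2}\sum_vb_U(v)+\frac{\kappa t}y\,\EE W_U\preceq\frac{\kappa t^3}{K^2}.\qedhere
\]
\end{proof}

\subsection{Cores}
Put $\tau=t/(yL^{a_0+6})$. A \emph{core} is a set $S\subseteq[n]$ such that $|S|\le u$ and $\deg_S(v)\ge\tau$ for all $v\in S$. The empty set is a core.

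\begin{lemma}\label{lem:cores}
There are at most $L^{O(j)}$ cores of size $j$. Consequently, $\sum_{S\text{ core}}p^{\eps|S|}\le2$ for every fixed $\eps>0$.
\end{lemma}

\begin{proof}
For a tied pair $(R,i)$, an integer $w\in[n]$ and a set $U$, let $N_{R,i}(w,U)$ be the number of vectors in $\mV_R$ whose $i$th entry is $w$ and whose other entries are distinct elements of $U$. A tied pair has $|R|\ge2$, and hence $d(R)\ge2$. Put
\[
h_R=y^{d(R)-1}/L^{a_0+7} .
\]

Let $S$ be a core of size $j\ge1$ and let $v\in S$. Lemma~\ref{lem:degrees}(ii) gives
\[
\tau/2\le b_S(v)\le\sum_{(R,i)\text{ tied}}N_{R,i}(v,S)\,\mu_*/\mu_R .
\]
By Lemma~\ref{lem:scale}(i), some tied pair therefore satisfies $N_{R,i}(v,S)\ge h_R$. Since $N_{R,i}(v,S)\le j^{d(R)-1}$, it follows that $y\preceq j$.

Let $\rho=y^{-1/(2m)}$. For $S'\subseteq[n]$, let $\mathcal C(S')$ be the set of $w\in[n]$ such that $N_{R,i}(w,S')\ge\rho^{|R|-1}h_R/2$ for some tied pair $(R,i)$. Now let $S'$ contain each element of $S$ independently with probability $\rho$.

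A vector counted by $N_{R,i}(w,S)$ is determined by its entries on a basis inside $R\setminus\{i\}$. Thus $\sum_wN_{R,i}(w,S)\le u^{d(R)}$, and
\[
\EE|\mathcal C(S')|\le\sum_{(R,i)\text{ tied}}2u^{d(R)}/h_R\preceq y .
\]
Next let $v\in S$, with $(R,i)$ as above. The variable $N_{R,i}(v,S')$ is a sum of at least $h_R$ indicators, each of mean $\rho^{|R|-1}$. Any two coordinate forms are independent, so each indicator is independent of all but at most $m^2u^{d(R)-2}$ of them. Chebyshev's inequality gives
\[
\PP(v\notin\mathcal C(S'))\le\frac{4m^2u^{d(R)-2}}{\rho^{|R|-1}h_R}\preceq y^{-1/2}.
\]

By Markov's inequality, some $S'$ satisfies
\[
|S'|\le4\rho j,\qquad|S\setminus\mathcal C(S')|\preceq y^{-1/2}j,\qquad|\mathcal C(S')|\preceq j .
\]
If $C$ is large, the first two quantities are at most $j/\log n$. There are $e^{O(j)}$ choices for $S'$ and $S\setminus\mathcal C(S')$. Given $S'$, there are $L^{O(j)}$ choices for $S\cap\mathcal C(S')$. The last claim follows because $\log L=o(L)$.
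\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Fix $0<\eps\le1/24$. By Corollary~\ref{cor:stable}, it suffices to prove that
\begin{equation}\label{eq:goal}
(1-2\eps)\IG((1-2\eps)t)-O(1)\le-\log\PP(X\ge\mu+t)\le(1+o(1))\IG((1+3\eps)t).
\end{equation}

\subsection{The upper bound on the probability}
Among the subsets of $\mA$ with at most $u$ elements, let $S(\mA)$ be one that maximizes $\exc(S)-\tau|S|$, with ties broken by a fixed rule. Deleting $v$ from $S$ lowers the excess by $(1-p)\deg_S(v)$. Hence $S(\mA)$ is a core.

Fix a core $S$ with $|S|\le u/2$. Let $\mathcal E_S$ be the event that
\begin{equation}\label{eq:nogain}
\exc(S\cup T)-\exc(S)\le\tau|T|\qquad\text{for all }T\subseteq\mA\setminus S\text{ with }|T|\le u/2 .
\end{equation}
If $S(\mA)=S$, then $S\subseteq\mA$ and $\mathcal E_S$ holds. Write $\Delta_v=\Delta_v^S$, and put
\[
W=p(1-p)\sum_{v\notin S}\Delta_v^2,\qquad Y=\sum_{v\notin S}\xi_v\Delta_v^3 .
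\]
These are positive polynomials of degree at most $3m$ in the variables outside $S$.

Let $T$ be disjoint from $S$, have at most $u/2$ elements and satisfy the inequality in~\eqref{eq:nogain}. By Lemma~\ref{lem:increments}(ii),
\[
\EE_TW\le\EE W_{S\cup T}\le\sigma^2+\eps^4t^2/K .
\]
An edge $e$ that meets $T$ contributes at least $(1-p)p^{|e\setminus(S\cup T)|}$ to $\exc(S\cup T)-\exc(S)$. Therefore $\sum_{v\in T}\deg_{S\cup T}(v)\le2m\tau|T|\le m\tau u$. By parts (i) and (iii) of Lemma~\ref{lem:increments},
\begin{align*}
\EE_TY&\le p\sum_v\EE(\Delta_v^{S\cup T})^3+\sum_{v\in T}\EE(\Delta_v^{S\cup T})^3\\
&\le o(t^3/K^2)+\frac{2mt^3}{y^2L^3}=o(t^3/K^2),
\end{align*}
where the last step uses $K=O(yL)$.

Apply Lemma~\ref{lem:moments} on the ground set $[n]\setminus S$ with $k=\lceil yL^2\rceil$. Note that $3mk\le u/2$ and $k/K\to\infty$. We find that, with probability at least $1-2e^{-2K}$, either $\mathcal E_S$ fails or
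\begin{equation}\label{eq:good}
W\le(1+\eps)(\sigma^2+\eps^4t^2/K)\qquad\text{and}\qquad Y\le\eps^9t^3/K^2 .
\end{equation}

Let $\theta=\eps^4t/K$ and
\[
N=\sum_{v\notin S}(\xi_v-p)\min\{\Delta_v,\theta\}.
\]
This is a martingale with increments bounded by $\theta$, and $\langle N\rangle\le W$. Since $(\Delta_v-\theta)_+\le\Delta_v^3/\theta^2$, the decomposition~\eqref{eq:doob} gives
\[
X\le\mu+\exc(S)+N+Y/\theta^2 .
\]
Thus $X\ge\mu+t$ and~\eqref{eq:good} together imply $N\ge x$, where $x=(1-\eps)t-\exc(S)$.

Suppose that $x>\eps t$. By~\eqref{eq:freedman}, the probability that $N\ge x$ and~\eqref{eq:good} holds is at most
\[
\exp\Big(-\frac{x^2}{2\big((1+\eps)\sigma^2+3\eps^4t^2/K\big)}\Big).
\]
If $3\eps^3t^2/K\le(1+\eps)\sigma^2$, this is at most $\exp(-(1-2\eps)\pG(x))$. Otherwise it is at most $e^{-K/(12\eps)}\le e^{-2K}$. We conclude that
\[
\PP_S(X\ge\mu+t\text{ and }\mathcal E_S)\le\exp\Big(-(1-2\eps)\pG\big(((1-2\eps)t-\exc(S))_+\big)\Big)+3e^{-2K}.
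\]
This bound is trivially true when $x\le\eps t$.

Write $\Phi(S)=|S|L+\pG\big(((1-2\eps)t-\exc(S))_+\big)$. Multiplying by $p^{|S|}$, we get
\begin{equation}\label{eq:percore}
\PP(X\ge\mu+t\text{ and }S(\mA)=S)\le p^{\eps|S|}\big(e^{-(1-2\eps)\Phi(S)}+3e^{-2K}\big).
\end{equation}
The same inequality holds for cores with $|S|>u/2$, since then $p^{(1-\eps)|S|}\le e^{-2K}$. Finally, $\Phi(S)\ge\IG((1-2\eps)t)$ for every $S$. Summing~\eqref{eq:percore} over all cores with Lemma~\ref{lem:cores} proves the first inequality in~\eqref{eq:goal}.

\subsection{The lower bound on the probability}
Let $S$ be optimal for $\IG((1+3\eps)t)$, and put $x=((1+3\eps)t-\exc(S))_+$. Then $|S|=O(y)$, $x\le2t$ and $\pG(x)=O(K)$. It suffices to show that
\begin{equation}\label{eq:lowergoal}
-\log\PP_S(X\ge\mu+t)\le(1+o(1))\pG(x)+O(1).
\end{equation}
Define $\Delta_v$ and $W$ for this $S$ as above. By Lemma~\ref{lem:increments}(i), the elements of $S$ contribute $o(t^2/K)$ to $\EE W_S$. Hence the variance of $X$ under $\PP_S$ is
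\[
\EE W=\sigma^2+o(t^2/K)=o(t^2).
\]
If $x\le2\eps t$, then $\EE_SX\ge\mu+(1+\eps)t$, and~\eqref{eq:lowergoal} follows from Chebyshev's inequality.

Assume that $x>2\eps t$. Then $\sigma^2\asymp t^2/K$. Put $\lambda=x/\sigma^2=O(K/t)$ and $\bar\Delta_v=\min\{\Delta_v,1/\lambda\}$, and let
\[
\bar W=p(1-p)\sum_{v\notin S}\bar\Delta_v^2 .
\]
By Lemma~\ref{lem:increments}(ii),
\[
\EE W^2\le\EE W\cdot\max_{|T|\le2m}\EE_TW\le(1+o(1))\sigma^4 ,
\]
so $W/\sigma^2\to1$ in probability. By Lemma~\ref{lem:increments}(iii),
\[
\EE(W-\bar W)\le\lambda p\sum_v\EE\Delta_v^3=o(\sigma^2).
\]
Thus the increasing event $\bar W\ge(1-\eps)\sigma^2$ has probability $1-o(1)$ under $\PP_S$.

Let $\hat\Delta_v=\bar\Delta_v$ if $p(1-p)\sum_{w\le v,\,w\notin S}\bar\Delta_w^2\le\sigma^2$, and let $\hat\Delta_v=0$ otherwise. This quantity depends only on the variables $\xi_w$ with $w<v$. Define a measure $\PP'$ by including $S$ and then going through the elements $v\notin S$ in increasing order, including $v$ with conditional probability
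\[
p_v=p+p(1-p)\lambda\hat\Delta_v\in[p,2p].
\]
Outside $S$, this measure lies stochastically between the product measures of densities $p$ and $2p$. The sum $\hat W=p(1-p)\sum_{v\notin S}\hat\Delta_v^2$ satisfies
\[
\min\{\bar W,\sigma^2-\lambda^{-2}\}\le\hat W\le\sigma^2,
\]
and $\lambda^{-2}=\sigma^4/x^2=o(\sigma^2)$. Hence $\hat W\ge(1-\eps)\sigma^2$ with $\PP'$-probability $1-o(1)$.

By~\eqref{eq:doob},
\[
X\ge\mu+\exc(S)+\lambda\hat W+\sum_{v\notin S}(\xi_v-p_v)\Delta_v .
\]
The last sum is a martingale under $\PP'$. Its variance is at most $2^{2m+1}p\sum_{v\notin S}\EE\Delta_v^2=o(t^2)$, by comparison with density $2p$. So with $\PP'$-probability $1-o(1)$,
\[
X\ge\mu+\exc(S)+(1-\eps)x-o(t)\ge\mu+t .
\]

For $p\le p_v\le2p\le1/2$, Taylor's formula bounds the relative entropy of $\mathrm{Ber}(p_v)$ with respect to $\mathrm{Ber}(p)$ by $(p_v-p)^2/(2p(1-p))$. By the chain rule, the relative entropy of $\PP'$ with respect to $\PP_S$ is at most $\lambda^2\sigma^2/2=\pG(x)$. Now~\eqref{eq:entropy} gives~\eqref{eq:lowergoal}, and Theorem~\ref{thm:main} follows. \qed

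\medskip

The proof also shows that the optimal strategy is the one actually followed.

\begin{proposition}\label{prop:structure}
Assume the hypotheses of Theorem~\ref{thm:main} and fix $0<\zeta<1$. Conditionally on $X\ge\mu+t$, with probability $1-o(1)$ the set $\mA$ contains a set $S$ such that
\[
|S|L+\pG\big(((1-\zeta)t-\exc(S))_+\big)\le(1+\zeta)\IG(t).
\]
\end{proposition}

\begin{proof}
Choose $\eps\le\min\{\zeta/2,1/24\}$ with $(1-2\eps)(1+\zeta)>1$. A core that violates the inequality has $\Phi(S)>(1+\zeta)K$. The sum of~\eqref{eq:percore} over these cores is negligible compared with $\PP(X\ge\mu+t)=e^{-(1+o(1))K}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poisson}}\label{sec:poisson}

Let $M$ be strictly balanced and put $\beta=1/D$. Then $c=m/D$, and
\[
c\,d(Q)-|Q|\ge\beta\qquad\text{for all }\emptyset\ne Q\subsetneq[m].
\]
By~\eqref{eq:muQ}, all such $Q$ satisfy $\mu_Q\ge p^{-\beta}$.

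We first check that the two theorems leave no gap. If $t\gg\sigma$ and $t\mu/\sigma^2<(\log n)^C$, then $s\le\Lambda=O((\log n)^{2C})$. Hence $p^{-\beta}$ is at least a positive power of $n$, so $\Lambda=\mu_*$ and $\sigma^2\asymp\mu$. It follows that $t=O((\log n)^C)$, and Theorem~\ref{thm:poisson} applies.

Now assume that $\sigma\ll t\le(\log n)^B$. Since $\sigma^2=\Omega(\mu)$ and $\mu=\Omega(1)$, we have $t\to\infty$ and $\mu=o(t^2)$. In particular, $s\le(\log n)^{O(1)}$, $L\asymp\log n$ and $\psi(t)=t^{1/D}$. Corollary~\ref{cor:stable} applies and shows that $\IP(t)\to\infty$. If $|U|\le(\log n)^{O(1)}$, then Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:partial}
\sum_{e:\,e\cap U\ne\emptyset,\ e\not\subseteq U}p^{|e\setminus U|}=o(1),\qquad\text{and hence}\qquad\exc(U)=X(U)+o(1).
\end{equation}
Let $\Psi(b)$ be the least size of a set containing at least $b$ edges. Then $\Psi(b)\asymp b^{1/D}$ for $1\le b\le t$. Fix $0<\eps\le1/6$.

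\subsection{The upper bound on the probability}
An edge in $\mA$ is \emph{isolated} if it meets no other edge in $\mA$. Let $X_1$ and $X_2$ be the numbers of isolated and non-isolated edges in $\mA$.

\begin{lemma}\label{lem:clusters}
If $\eps t\le b\le t$, then $\PP(X_2\ge b)\le p^{(1-\eps)\Psi((1-\eps)b)}$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the non-isolated edges, and put $f=\lceil3\Psi(t)/\beta\rceil$.

Suppose first that $|U|\ge mf$. We list edges by going through the components formed by the non-isolated edges. In each component, start with two distinct intersecting edges. Until the component is covered, keep adding an edge that meets the covered part but is not contained in it. The list has at least $f$ edges, and we keep the first $f$.

There are at most $(mf)^{mf}$ patterns of equalities among the entries of these edges. Consider a pattern with $j$ distinct entries, and let $h$ be the dimension of the space of $f$-tuples of solutions that satisfy its equalities. The pattern occurs in $\mA$ with probability at most $n^hp^j=s^hp^{j-ch}$. We follow $j-ch$ as the edges are added.
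\begin{itemize}
\item The first edge of a component changes it by $m-cD=0$.
\item An edge whose old entries occupy a set of positions $\emptyset\ne Q\subsetneq[m]$ adds $m-|Q|$ to $j$ and at most $D-d(Q)$ to $h$. So $j-ch$ grows by at least $\beta$.
\item A second edge with the same entries as the first is obtained from it by a permutation outside $\Gamma$. Then $h$ drops, and $j-ch$ grows by at least $c\ge\beta$.
\end{itemize}
At least $(f-1)/2$ steps are of the last two kinds. Since $f\to\infty$ and $\log(mfs)=o(L)$,
\[
\PP(|U|\ge mf)\le(mfs)^{mf}p^{\beta(f-1)/2}\le p^{\beta f/3}\le p^{\Psi(t)} .
\]

Suppose now that $|U|<mf$ and $X_2\ge b$. Repeatedly delete from $U$ an element that lies in fewer than $\eps b/(mf)$ of the remaining edges. We are left with a set $S$ such that $X(S)\ge(1-\eps)b$. Its size $j$ satisfies $\Psi((1-\eps)b)\le j<mf$, and each of its elements lies in $\Omega(j^{D-1})$ edges inside $S$. Two elements lie together in $O(j^{D-2})$ such edges. So each $v\in S$ lies in $\Omega(j)$ edges inside $S$ that pairwise meet only in $v$.

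Choose a random subset of $S$ of density $j^{-1/m}$. With probability $1-o(1)$, it contains the other $m-1$ entries of one of these edges. Adding the elements $v$ for which this fails, we obtain a set $S'\subseteq S$ of size $o(j)$ such that every element of $S\setminus S'$ forms an edge with $m-1$ elements of $S'$. By~\eqref{eq:abundant}, at most $mj^{m-1}$ integers have this property. The number of possible sets $S$ of size $j$ is therefore at most $n^{o(j)}j^{O(j)}=p^{-o(j)}$. Each lies in $\mA$ with probability $p^j$, and summing over $j$ proves the lemma.
\end{proof}

Suppose that $X\ge\mu+t$. Let $b$ be the largest multiple of $\eps t$ not exceeding $\min\{X_2,t\}$, and put $x_b=(t-\eps t-b)_+$. If $x_b>0$, then $X_1\ge\mu+x_b$. The isolated edges are pairwise disjoint, and they are disjoint from the non-isolated ones. By the BK inequality, \eqref{eq:disjoint} and Lemma~\ref{lem:clusters},
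\[
\PP(X\ge\mu+t)\le\sum_b\exp\big(-\pP(x_b)-(1-\eps)\Psi((1-\eps)b)L\big).
\]
By~\eqref{eq:partial}, a set $S$ attaining $\Psi((1-\eps)b)$ has $((1-3\eps)t-\exc(S))_+\le x_b$. So each of the $O(1)$ terms is at most $\exp(-(1-\eps)\IP((1-3\eps)t))$. By Corollary~\ref{cor:stable}, this is the required bound.

\subsection{The lower bound on the probability}
Let $S$ be optimal for $\IP((1+\eps)t)$ and put $x=((1+\eps)t-\exc(S))_+$. Then $|S|=O(t^{1/D})$. Let $X'$ count the edges in $\mA$ that are disjoint from $S$. We claim that, uniformly for $0\le j\le\mu+3t$,
\begin{equation}\label{eq:pointwise}
\PP(X'=j)\ge(1-o(1))\,e^{-\mu}\mu^j/j! .
\end{equation}

Choose edges $e_1,\dots,e_j$ independently and uniformly from $\mH$. With probability $1-o(1)$ they are disjoint from each other and from $S$. With probability $1-o(1)$ their union contains no further edge, as we now check. There are at most $(mj)^m$ ways to select $m$ of their entries in order. If a selection uses non-empty sets of positions $Q_1,\dots,Q_k$ in $k\ge2$ different edges, then the selected entries range over a space of dimension
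\[
\sum_id(Q_i)>\sum_i|Q_i|/c=D .
\]
So requiring them to form a solution is a non-trivial linear condition on at most $m$ of the edges. The same is true of a selection that rearranges one edge by a permutation outside $\Gamma$. Each such condition holds with probability $O(1/n)$.

Let $U$ be the union of a $j$-tuple with these properties. By Harris's inequality and~\eqref{eq:partial}, conditionally on $U\subseteq\mA$ there is no further edge in $\mA$ with probability at least
\[
\prod_{e\not\subseteq U}\big(1-p^{|e\setminus U|}\big)\ge e^{-\mu-o(1)} .
\]
Summing over the $(1-o(1))|\mH|^j/j!$ unordered tuples proves~\eqref{eq:pointwise}.

A Poisson variable of mean $\mu+x$ lies within $\eps t/2$ of its mean with probability $1-o(1)$. Its relative entropy with respect to a Poisson variable of mean $\mu$ equals $\pP(x)$. By~\eqref{eq:entropy} and~\eqref{eq:pointwise},
\[
-\log\PP(X'\ge\mu+x-\eps t/2)\le(1+o(1))\pP(x)+O(1).
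\]
This event is independent of $S\subseteq\mA$, and by~\eqref{eq:partial} the two events together imply $X\ge\mu+t$. Hence $-\log\PP(X\ge\mu+t)\le(1+o(1))\IP((1+\eps)t)$. Corollary~\ref{cor:stable} completes the proof. \qed

\section{The computation of $I_\varphi(t)$}\label{sec:examples}

Let $M$ consist of a single equation. Then $d(R)=|R|$ for every proper subset $R$ of $[m]$, so $M$ is strictly balanced. Let $\varphi$ be the cost function of whichever theorem applies.

Consider a set $S$ with $|S|L=O(I_\varphi(t))$. The edges that meet $S$ without being contained in it contribute $o(t)$ to $\exc(S)$. In the setting of Theorem~\ref{thm:main} this follows from Lemma~\ref{lem:count} and Lemma~\ref{lem:scale}(ii), since $|S|=O(y)$. In the setting of Theorem~\ref{thm:poisson} it follows from~\eqref{eq:partial}. Also, $\exc(S)\ge(1-p^m)X(S)$ for every $S$. By Corollary~\ref{cor:stable}, we may therefore replace $\exc(S)$ by $X(S)$ in Definition~\ref{def:rate}.

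Suppose that a set of $j$ positive integers contains at most $(a+o(1))j^D$ edges, with asymptotic equality for $[j]$. Then
\begin{equation}\label{eq:explicit}
-\log\PP(X\ge\mu+t)=(1+o(1))\min_{0\le x\le t}\big\{(x/a)^{1/D}\log(1/p)+\varphi(t-x)\big\}.
\end{equation}
Here values $x\le\eps t$ can be rounded down to $0$, again by Corollary~\ref{cor:stable}.

Only equal edges and edges sharing exactly one element contribute to the leading order of the variance. If $\nu_v$ is the number of edges containing $v$, then
\[
\sigma^2\sim\mu+p^{2m-1}\sum_v\nu_v^2 .
\]

\subsection{Schur triples}
For the equation $x_1+x_2=x_3$, the $i$th smallest element of a set is the sum in at most $(i-1)/2$ edges. Thus $a=1/4$. For $v=zn$ we have $\nu_v\sim(1-z/2)n$, so
\[
\mu\sim\tfrac14n^2p^3,\qquad\sigma^2\sim\tfrac14n^2p^3+\tfrac7{12}n^3p^5 .
\]
The planting term in~\eqref{eq:explicit} is $2\sqrt x\,\log(1/p)$.

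\subsection{Sidon quadruples}
For the equation $x_1+x_2=x_3+x_4$, an edge consists of two middle elements and two outer ones. In a set of size $j$, the elements of ranks $i<k$ are the middle pair of at most $\min\{i-1,j-k\}$ edges, with equality for an interval. Summing gives $a=1/12$. For $v=zn$ we have $\nu_v\sim\frac12(\frac12+z-z^2)n^2$, so
\[
\mu\sim\tfrac1{12}n^3p^4,\qquad\sigma^2\sim\tfrac1{12}n^3p^4+\tfrac9{80}n^5p^7 .
\]
The planting term in~\eqref{eq:explicit} is $(12x)^{1/3}\log(1/p)$. For example, if $\delta>0$ is fixed and $p\ge n^{-3/4}(\log n)^{2C}$, then
\[
-\log\PP(X\ge(1+\delta)\mu)\sim\delta^{1/3}np^{4/3}\log(1/p).
\]

\section{Related questions}\label{sec:related}

Our results do not cover systems that are not strictly balanced when $t\mu/\sigma^2$ is below a power of $\log n$. In that range there can be a third mechanism. The following example is modelled on the graphs with which \v Sileikis and Warnke~\cite{SW} disproved the upper tail conjecture of DeMarco and Kahn.

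\begin{proposition}\label{prop:counter}
Let $M$ be the system in $15$ variables given by
\begin{gather*}
x_1+x_2+x_3=x_4+x_5+x_6,\qquad x_1+2x_2+9x_3=3x_4+4x_5+5x_6,\\
x_1+u_i+v_i=w_i\quad(i=1,2,3).
\end{gather*}
Then $M$ is abundant and $c(M)=3/2$. If $1\ll np^{3/2}\le(\log n)^{1/3}$, then
\[
-\log\PP(X\ge2\mu)=o\big(\min\{\IG(\mu),\IP(\mu)\}\big).
\]
\end{proposition}

\begin{proof}
The first two equations have a four-dimensional solution space, which contains the constant vectors and on which any four of the $x_i$ are independent. Given $x_1,\dots,x_6$, any two of $u_i,v_i,w_i$ can be chosen freely, and independently for different $i$. So $M$ is abundant and $D=10$. Moreover, $|Q|\le\frac32d(Q)$ for all $Q$, and equality for a non-empty $Q$ requires that $Q$ contain all six $x_i$. Thus $c(M)=3/2$, $\Lambda=s^4$ and $\mu\asymp s^{10}$. By Corollary~\ref{cor:stable}, both $\IG(\mu)$ and $\IP(\mu)$ are $\Omega(s^4)$.

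Let $j=\lceil bs^{10/3}\rceil$, where $b$ is a large constant. The set $\mA$ stochastically contains the union of independent random sets $\mA_0,\dots,\mA_j$, where $\mA_0$ has density $p/2$ and the others have density $p/(2j)$. By Lemma~\ref{lem:variance} and Chebyshev's inequality, with probability $1-o(1)$ the set $\mA_0$ contains a proper solution of the first two equations with entries at most $n/2$. Fix one.

For $i=1,\dots,j$ in turn, we look in $\mA_i$ for three distinct, previously unused elements with $x_1+u+v=w$. There are $\Theta(n^2)$ candidate triples, so the expected number in $\mA_i$ is $\Theta(s^2/j^3)$. Conditionally on one of them being present, the expected number is $O(1)$. By the second moment method, each step succeeds with probability $\Omega(j^{-3})$. If all steps succeed, then $X\ge j(j-1)(j-2)/|\Gamma|\ge2\mu$. Hence
\[
-\log\PP(X\ge2\mu)=O(j\log j)=o(s^4).\qedhere
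\]
\end{proof}

We do not know the correct rate for a general system in this range. Two other cases remain open here. One is constant $p$, where the number of cores is no longer negligible. The other is that of systems implying an equation in two variables, for which Lemma~\ref{lem:cores} can fail.

Finally, the theorems reduce the leading constant to an extremal problem, namely maximizing $\exc(S)$ over sets of a given size. For a single equation this is the problem of maximizing the number of solutions in a set of integers, which is of independent interest; see~\cite{RSXZZ}. Any progress on it translates directly into explicit upper tail constants.

\end{document}
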